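\documentclass{elsart}
\usepackage{amsmath}
\begin{document}

\begin{frontmatter}

\title{Finite-range Disorder and the Giant Oscillations of the Longitudinal Magnetoresistance in Layered Metals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the interlayer magnetoresistance $\rho_{zz}$ of a layered metal with separated Landau levels, for disorder of arbitrary range. We work to lowest order in the interlayer transfer integral and keep all crossed diagrams and vertex corrections. The thermal activation of the maxima of $\rho_{zz}$ is proved for every range. The minima are governed by the correlation coefficient $r$ of the potentials in adjacent layers. When the magnetic length drops below the range of the disorder, the low-temperature minima change from $(1+r)/2$ to $\pi^{-1}\sqrt{(1+r)/(1-r)}$ times the zero-field resistivity. An exact inequality shows that no range gives more than twice the latter value. Finite-range disorder therefore produces a large growth of the minima with the field if, and only if, it is strongly correlated between the layers.
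\end{abstract}

\end{frontmatter}

\section{Introduction}

The shape of the Shubnikov-de Haas oscillations depends on what lifts the degeneracy of the Landau levels. In a three-dimensional metal this is done by the motion along the field, and impurities merely damp oscillations that are already weak. In a layered metal with the field $H$ normal to the layers, the corresponding dispersion is $-2t\cos p_zs$, where $t$ is the transfer integral and $s$ the spacing of the layers. When $t$ is the smallest energy, the disorder alone fixes both the width of the levels and the rate of tunneling. The oscillations of $\rho_{zz}$ then become giant, and they are sensitive to the nature of the disorder.

Such oscillations were observed in $\beta''$-(BEDT-TTF)$_2$SF$_5$CH$_2$CF$_2$SO$_3$~\cite{Wos,Nam}. The maxima of $\rho_{zz}$ are thermally activated, and the minima rise with the field. Champel and Mineev~\cite{CM} accounted for the first feature with point-like impurities, whose self-energy is kept nearly constant by a reservoir of states. They left the second feature unexplained, and suggested that scattering of finite range should be examined.

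Grigoriev later showed, by summing the non-crossing diagrams for point-like impurities, that the non-oscillating part of $\rho_{zz}$ grows as $\sqrt H$~\cite{Gri11}. He extended the self-consistent Born approximation (SCBA) to larger $t$, and found a field-independent conductivity at the center of a level~\cite{Gri13}. Gaussian levels were treated in Ref.~\cite{Mog}, with the shape taken as an input. These calculations contain no vertex corrections. To obtain a stronger growth, a Coulomb barrier against tunneling has been invoked~\cite{Gri12}.

A potential of finite range, however, also extends over several layers. Without Landau quantization, the resulting vertex corrections are known to enhance the tunneling~\cite{ZM,KM}. In a single layer, a high Landau level changes from semicircular to Gaussian when the range $\xi$ exceeds the magnetic length $l$~\cite{RS}. The cyclotron resonance broadens sharply when the motion of the guiding center becomes adiabatic~\cite{FS}, and a slow drift limits the longitudinal conductivity of a three-dimensional gas in the quantum limit~\cite{Pol}. The mechanism described below is an interlayer counterpart of the last two effects. To our knowledge, its consequences for the oscillations of $\rho_{zz}$ have not been derived.

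We first express $\sigma_{zz}=\rho_{zz}^{-1}$ through the joint spectrum of two adjacent layers, and evaluate it for short-range and for smooth disorder. We then prove the activation law, Eq.~(\ref{act}), and a ceiling on the minima of $\rho_{zz}$, Eq.~(\ref{ceil}). Both hold for any range. Finally we describe the growth of the minima between the two values (\ref{plat}), and obtain the bound (\ref{lin}), which is linear in $H$ until it saturates.

\section{Quantum oscillations of $\sigma_{zz}$}

We set $\hbar=k_B=1$ and consider non-interacting electrons of mass $m^*$, without Zeeman splitting. The potential $V_j$ in layer $j$ is Gaussian, centered, homogeneous and isotropic in the plane, with
\begin{equation}
\langle V_j(\mathbf x)V_{j+k}(0)\rangle=\int\frac{d^2q}{(2\pi)^2}\,W_k(q)\,\mathrm e^{i\mathbf q\cdot\mathbf x},
\qquad 0\le W_1\le W_0 .
\end{equation}
The last condition allows us to write $V_0=U+U_0$ and $V_1=U+U_1$. Here $U$, $U_0$, $U_1$ are independent, with spectra $W_1$, $W_0-W_1$, $W_0-W_1$. A useful example is a correlator proportional to $\exp(-x^2/2\xi^2-z^2/2\xi_z^2)$.

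The Landau levels are assumed to be well separated, and we neglect their mixing. In level $n$, the Hamiltonian of layer $j$ is
\begin{equation}
h_j=\int\frac{d^2q}{(2\pi)^2}\,V_j(\mathbf q)F_n(q)\,\mathrm e^{i\mathbf q\cdot\mathbf R},
\qquad F_n(q)=L_n(q^2l^2/2)\,\mathrm e^{-q^2l^2/4}.
\end{equation}
Here $L_n$ is a Laguerre polynomial and $\mathbf R$ is the guiding center, with $[R_x,R_y]=il^2$. We denote by ${\rm tr}$ the disorder-averaged trace per state. The joint spectral distribution $M$ of two adjacent layers is defined by
\begin{equation}
\int dM(\varepsilon,\varepsilon')\,\phi(\varepsilon)\psi(\varepsilon')={\rm tr}\,[\phi(h_0)\psi(h_1)] .
\end{equation}
It is a probability distribution, since the trace of a product of two projectors is non-negative. It is also positive definite. Indeed, averaging first over $U_0$ and $U_1$ gives
\begin{equation}
\int dM\,\phi^*(\varepsilon)\phi(\varepsilon')={\rm tr}\,[\Phi^\dagger\Phi]\ge0,
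\qquad \Phi=\langle\phi(h_0)\rangle_{U_0}.
\label{pd}
\end{equation}
Its second moments define the level width $\Gamma$ and the correlation coefficient $r$, which we take smaller than 1:
\begin{equation}
\Gamma^2={\rm tr}\,h_0^2=\int\frac{d^2q}{(2\pi)^2}W_0F_n^2,
\qquad
r\Gamma^2={\rm tr}\,h_0h_1=\int\frac{d^2q}{(2\pi)^2}W_1F_n^2 .
\end{equation}
The variances of $\varepsilon-\varepsilon'$ and of $(\varepsilon+\varepsilon')/2$ are, respectively,
\begin{equation}
\delta^2=2(1-r)\Gamma^2,\qquad \Gamma_+^2=(1+r)\Gamma^2/2 .
\end{equation}

We use the Kubo formula with a small inelastic relaxation rate $\eta$~\cite{Bel}. This rate makes the expansion in $t$ meaningful even if the states of an isolated layer are localized. The velocity $v_z$ connects adjacent layers with an amplitude of modulus $ts$. To order $t^2$, the eigenstates may be taken at $t=0$, and
\begin{equation}
\sigma_{zz}=2\pi e^2g_0\omega_cst^2\sum_nS_n(\mu_n),
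\qquad \mu_n=\mu-(n+\tfrac12)\omega_c,
\label{kubo}
\end{equation}
\begin{equation}
S_n(\mu)=\int dM\,\mathcal L(\varepsilon-\varepsilon')\,K(\varepsilon-\mu,\varepsilon'-\mu),
\qquad \mathcal L(u)=\frac{\eta/\pi}{u^2+\eta^2}.
\label{S}
\end{equation}
Here $g_0$ is the zero-field density of states of a layer. With $f(a)=1/(\mathrm e^{a/T}+1)$ and $w=\sqrt{-f'}$, the thermal factor has the three equivalent forms
\begin{equation}
K(a,a')=\frac{f(a)-f(a')}{a'-a}
=\int_0^1d\lambda\,w^2\big(\lambda a+(1-\lambda)a'\big)
=w(a)w(a')\frac{\sinh y}{y},
\label{K}
\end{equation}
where $y=(a-a')/2T$. All the vertex corrections are contained in $M$. If $M$ is replaced by a product of two Lorentzians and $\eta\to0$, the formula of Ref.~\cite{CM} is recovered.

The natural unit is the zero-field conductivity $\sigma_0=\rho_0^{-1}=2e^2g_0st^2\tau_z$. The Born lifetime is given by
\begin{equation}
\frac1\tau=\frac{2m^*}{\pi}\int_0^{2k_F}\frac{W_0(q)\,dq}{\sqrt{4k_F^2-q^2}} .
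\end{equation}
The transport rate $1/\tau_z$ is the same integral with $W_0-W_1$ in place of $W_0$, because of the factor $1-\cos q_zs$ in the collision integral. Suppose that $n\gg1$ and that the cyclotron radius $R_c=k_Fl^2$ is much larger than $\xi$. Then $F_n^2$ may be replaced by its smooth part, $2/[\pi l^2q\sqrt{4k_F^2-q^2}]$, and
\begin{equation}
\Gamma^2=\frac{\omega_c}{2\pi\tau},\qquad
\delta^2=\frac{\omega_c}{\pi\tau_z},\qquad
1-r=\frac{\tau}{\tau_z},\qquad
\frac{\sigma_{zz}}{\sigma_0}=\pi^2\delta^2\sum_nS_n .
\label{units}
\end{equation}
In this regime $r$ does not depend on the field. We use Eq.~(\ref{units}) whenever a result is compared with $\rho_0$. The statements about $S_n$ itself do not require it.

The moments ${\rm tr}\,[h_0^ah_1^b]$ of $M$ follow from Wick's theorem. An impurity line carries the weight $W_0F_n^2$ if its ends lie in the same layer, and $W_1F_n^2$ otherwise. Commuting the operators $\mathrm e^{i\mathbf q\cdot\mathbf R}$ produces a phase $\exp(\pm il^2\mathbf q\wedge\mathbf q')$ for each pair of crossing lines. No diagram can therefore exceed its value without phases. In particular,
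\begin{equation}
{\rm tr}\,\mathrm e^{\beta h_0}\le \mathrm e^{\beta^2\Gamma^2/2}.
\label{mgf}
\end{equation}
This Gaussian bound ensures that convergence of the moments implies convergence of $M$. It then implies convergence of $S_n$, whose kernel is bounded and continuous. We take two limits in this way, at fixed $\Gamma$, $r$, $\eta$ and $T$, and let $\eta\to0$ afterwards. In both limits $M$ has a continuous density $m$, so that $S_n(\mu)\to\int d\varepsilon\,w^2(\varepsilon-\mu)\,m(\varepsilon,\varepsilon)$. We write $\sigma_{zz}(\varepsilon)/\sigma_0=\pi^2\delta^2m(\varepsilon,\varepsilon)$ for the spectral conductivity.

For smooth disorder, $\xi\gg l$, the weight $W_0F_n^2$ is concentrated at $ql\to0$. All the phases tend to 1, and $M$ becomes Gaussian. Hence $m(\varepsilon,\varepsilon)=\exp(-\varepsilon^2/2\Gamma_+^2)/2\pi\delta\Gamma_+$, or
\begin{equation}
\frac{\sigma_{zz}(\varepsilon)}{\sigma_0}=\pi\sqrt{\frac{1-r}{1+r}}\,
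\exp\left[-\frac{\varepsilon^2}{(1+r)\Gamma^2}\right].
\label{smooth}
\end{equation}

For $\xi\ll l$ and $n\gg1$, the weight moves to $ql\to\infty$, and every crossed diagram vanishes, as in Ref.~\cite{RS}. To see this, choose a line $\mathbf q$ that is crossed, and let $\mathbf Q$ be the signed sum of the momenta crossing it. The integral over the direction of $\mathbf q$ gives $J_0(l^2qQ)$. The vector $\mathbf Q$ contains an independent isotropic term $\mathbf q'$. At fixed $q'$, the probability that $lQ<Y$ is at most $Y/lq'$. Thus $l^2qQ\to\infty$ in probability, and the average of $|J_0|$ tends to zero.

The remaining diagrams form the SCBA ladder, of the kind familiar from cyclotron resonance~\cite{Ando}:
\begin{equation}
{\rm tr}\left[\frac1{z-h_0}\,\frac1{z'-h_1}\right]=\frac{g(z)g(z')}{1-r\Gamma^2g(z)g(z')},
\qquad g=\frac{1}{z-\Gamma^2g}.
\end{equation}
For $\varepsilon=2\Gamma\cos\varphi$ one has $g(\varepsilon\pm i0)=\mathrm e^{\mp i\varphi}/\Gamma$. Taking both discontinuities gives
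\begin{equation}
m(\varepsilon,\varepsilon')=\frac{1}{\pi^2\Gamma^2}\sum_{k\ge1}r^{k-1}\sin k\varphi\,\sin k\varphi',
\end{equation}
which is the known semicircular analog of Mehler's kernel~\cite{BKS}. On the diagonal the series is geometric, and for $|\varepsilon|\le2\Gamma$
\begin{equation}
\frac{\sigma_{zz}(\varepsilon)}{\sigma_0}=\frac{1+r}{2}\,
\frac{4\Gamma^2-\varepsilon^2}{(1+r)^2\Gamma^2-r\varepsilon^2}.
\label{short}
\end{equation}
For $r=0$, Eqs.~(\ref{smooth}) and (\ref{short}) are the squares of the usual Gaussian and semicircular shapes, and they differ little. For $r\to1$, the peak (\ref{short}) stays of order $\sigma_0$, whereas the peak (\ref{smooth}) collapses.

\section{Maxima of magnetoresistivity}

We now return to an arbitrary range. Let $\mathcal A=\int dM\,\mathcal L=\int d\mu\,S_n(\mu)$ be the area of a conductivity peak. Let $\langle\cdots\rangle_*$ denote the average with the weight $\mathcal L\,dM/\mathcal A$ and with $\lambda$ uniform in $[0,1]$. According to Eq.~(\ref{K}),
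\begin{equation}
S_n(\mu)=\mathcal A\,\langle w^2(E-\mu)\rangle_*,\qquad E=\lambda\varepsilon+(1-\lambda)\varepsilon'.
\label{conv}
\end{equation}
The distribution of $E$ is even, by the symmetry $V_j\to-V_j$. We may therefore take $\mu>0$, and we have $\langle\mathrm e^{E/T}\rangle_*\ge1$.

Jensen's inequality gives $\mathcal A\ge\eta/[\pi(\eta^2+\delta^2)]$, and so $\mathcal L/\mathcal A\le\Lambda\equiv1+\delta^2/\eta^2$. For any $p\ge1$, convexity and Eq.~(\ref{mgf}) then yield
\begin{equation}
\langle\mathrm e^{E/T}\rangle_*\le\langle\mathrm e^{\varepsilon/T}\rangle_*
\le\langle\mathrm e^{p\varepsilon/T}\rangle_*^{1/p}
\le\Lambda^{1/p}\,\mathrm e^{p\Gamma^2/2T^2}.
\end{equation}
With $p=1+(T/\Gamma)\sqrt{2\ln\Lambda}$, the right-hand side is at most $\mathrm e^{\Theta(T)/T}$, where
\begin{equation}
\Theta(T)=\frac{\Gamma^2}{2T}+\Gamma\sqrt{2\ln\Lambda}.
\end{equation}
Finally, $\mathrm e^{a/T}-2\mathrm e^{2a/T}\le Tw^2(a)\le\mathrm e^{a/T}$ for all $a$. Inserting this in Eq.~(\ref{conv}), we obtain
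\begin{equation}
1-2\,\mathrm e^{-[|\mu|-2\Theta(T/2)]/T}
\;\le\;\frac{T\,S_n(\mu)}{\mathcal A}\,\mathrm e^{|\mu|/T}\;\le\;\mathrm e^{\Theta(T)/T}.
\label{act}
\end{equation}

Let the chemical potential lie midway between two high levels. Suppose that $1/\tau\ll T\ll\omega_c$ and $\Gamma\sqrt{\ln\Lambda}\ll\omega_c$. The left-hand side of Eq.~(\ref{act}) is then exponentially close to 1, and more distant levels are negligible. In terms of the period-averaged conductivity $\bar\sigma=2\pi e^2g_0st^2\mathcal A$,
\begin{equation}
\sigma_{zz}^{\rm min}\simeq\bar\sigma\,\frac{2\omega_c}{T}\,\mathrm e^{-\Delta/T},
\qquad \frac{\omega_c}{2}-\Theta(T)\le\Delta\le\frac{\omega_c}{2}.
\end{equation}
The activation found in Ref.~\cite{CM} thus holds for every range and every interlayer correlation, without any assumption on the self-energy. A reservoir may still be needed to hold $\mu$ in the gap, but it is not needed to broaden the levels. For smooth disorder, Eq.~(\ref{smooth}) gives explicitly
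\begin{equation}
\Delta=\frac{\omega_c}{2}\left(1-\frac{1+r}{4\pi\tau T}\right),
\qquad \frac{\bar\sigma}{\sigma_0}=\frac{\pi}{\sqrt{2\omega_c\tau_z}} .
\end{equation}

\section{Minima of magnetoresistivity}

The minima of $\rho_{zz}$ occur while a level passes through $\mu$. Their height is set by the maximum of $S_n(\mu)$, whether or not the chemical potential oscillates. Both (\ref{smooth}) and (\ref{short}) are largest at $\varepsilon=0$. For $T\ll\Gamma$ we therefore have
\begin{equation}
\frac{\rho_{zz}^{\rm min}}{\rho_0}=
\begin{cases}
\dfrac{1+r}{2}, & l\gg\xi,\\[3mm]
\dfrac1\pi\sqrt{\dfrac{1+r}{1-r}}=\dfrac1\pi\sqrt{\dfrac{2\tau_z}{\tau}-1}, & l\ll\xi .
\end{cases}
\label{plat}
\end{equation}
For $r$ close to 1, the second line requires $l^2/\xi^2\ll\sqrt{1-r}$, as shown in the next section. Since $l^2\propto1/H$, a given sample passes from the first value to the second as the field increases. The minima are multiplied by $2/(\pi\sqrt{1-r^2})$, which exceeds 1 for $r>0.771$. In our example $r=\exp(-s^2/2\xi_z^2)$, and the factor is $2\xi_z/\pi s$ when $\xi_z\gg s$.

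One may ask whether some intermediate range, at which neither limit applies, gives much higher minima. We now prove that it does not. The idea is that a probability distribution with small second moments must be large somewhere, and a positive definite one is largest on its diagonal.

Let $G$ be a normalized Gaussian of variance $b^2$. The Fourier transforms of $\mathcal L$ and $G$ satisfy $\mathrm e^{-\eta|\theta|}\ge\mathrm e^{-\eta^2/2b^2}\mathrm e^{-b^2\theta^2/2}$. We first use $K\ge w(a)w(a')$ in Eq.~(\ref{S}), and then apply Eq.~(\ref{pd}) to each Fourier component. This gives
\begin{equation}
S_n(\mu)\ge\mathrm e^{-\eta^2/2b^2}P(\mu,\mu),
\label{SP}
\end{equation}
where
\begin{equation}
P(\mu,\mu')=\int dM\,\kappa(\varepsilon-\mu,\varepsilon'-\mu'),
\qquad\kappa(a,a')=w(a)w(a')G(a-a').
\end{equation}
The function $P$ is non-negative. It is also a scalar product:
\begin{equation}
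P(\mu,\mu')=\int\frac{d\theta}{2\pi}\,\mathrm e^{-b^2\theta^2/2}\,{\rm tr}\,[\Phi_{\mu\theta}^\dagger\Phi_{\mu'\theta}],
\qquad
\Phi_{\mu\theta}=\langle w(h_0-\mu)\,\mathrm e^{i\theta(h_0-\mu)}\rangle_{U_0}.
\end{equation}
By the Schwarz inequality, $P(\mu,\mu')\le\max_\mu P(\mu,\mu)$ in the whole plane.

Next we find the mass and the variances of $P$. With $u=a-a'$, Eq.~(\ref{K}) gives $\kappa=G(u)\,(y/\sinh y)\,K$. At fixed $u$, the function $K$ is a probability density in $(a+a')/2$, with zero mean and variance $\pi^2T^2/3+u^2/12$. The factor $y/\sinh y$ is at least $1-y^2/6$, so the mass of $\kappa$ is $\mathcal N\ge1-b^2/24T^2$. This factor decreases with $|u|$, so the variance of $u$ under $\kappa/\mathcal N$ is at most $b^2$. Variances add under convolution. Hence $P/\mathcal N$ is a probability density whose variances in $\mu-\mu'$ and $(\mu+\mu')/2$ obey
\begin{equation}
v_1\le\delta^2+b^2,\qquad v_2\le\Gamma_+^2+\frac{\pi^2T^2}{3}+\frac{b^2}{12}.
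\end{equation}

A centered density in the plane $(x_1,x_2)$ with variances $v_1$, $v_2$ has a supremum of at least $1/(4\pi\sqrt{v_1v_2})$. Indeed, the mean of $x_1^2/v_1+x_2^2/v_2$ equals 2. Among densities bounded by $p_*$, this mean is smallest for the uniform density on an ellipse of area $1/p_*$, where it equals $1/(2\pi p_*\sqrt{v_1v_2})$. Combining this with Eq.~(\ref{SP}), we find, for any $b$,
\begin{equation}
\max_\mu S_n\ge
\frac{\mathrm e^{-\eta^2/2b^2}\,(1-b^2/24T^2)}
{4\pi\sqrt{(\delta^2+b^2)(\Gamma_+^2+\pi^2T^2/3+b^2/12)}} .
\label{exact}
\end{equation}
This inequality holds for every $n$ and every range. It does not even use the Gaussian statistics, but only the decomposition $V_j=U+U_j$, with $U_0$ and $U_1$ identically distributed, and the second moments.

We choose $b^2=\eta\min(\delta,T)$. The other levels only add to the conductivity. Up to relative corrections of order $\eta/\delta+\eta/T$, uniformly in the range, Eqs.~(\ref{exact}) and (\ref{units}) give
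\begin{equation}
\frac{\rho_{zz}^{\rm min}}{\rho_0}\le\frac2\pi
\sqrt{\frac{1+r+2\pi^2T^2/3\Gamma^2}{1-r}} .
\label{ceil}
\end{equation}
At $T\ll\Gamma$ this ceiling is exactly twice the second value in Eq.~(\ref{plat}). It is therefore sharp within a factor of two for every $r$. For independent layers it gives $\rho_{zz}^{\rm min}\le0.64\,\rho_0$, whatever the shape of the levels. Within the model, no improvement of the SCBA can make the low-temperature minima follow the $\sqrt H$ growth of the background.

\section{Growth of the minima with the field}

It remains to describe how the upper value in Eq.~(\ref{plat}) is reached when $1-r\ll1$. The Weyl symbols of $h_0$ and $h_1$ are the potentials averaged over a cyclotron orbit. Let $V$ be their half-sum and $D$ their difference. These are independent Gaussian fields, of variances $\Gamma_+^2$ and $\delta^2$. We assume that their spectra decay rapidly beyond $1/\xi$, and call $q_+$ and $q_-$ their root-mean-square wave numbers. The guiding center drifts with the speed $l^2|\nabla V|$, and so samples new values of $D$ at the rate
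\begin{equation}
\nu=l^2q_+q_-\Gamma_+ .
\end{equation}
We consider the semiclassical limit $l/\xi\to0$ at fixed $\delta/\nu$, $\eta/\nu$ and $T/\Gamma$.

In this limit $K$ may be replaced by $w^2(\varepsilon-\mu)$. Since $|u|\mathcal L(u)\le1/2\pi$, the error in $S_n$ is $O(T^{-2})$, which is small by a factor of order $\delta/\Gamma$. Thus
\begin{equation}
S_n=\frac1\pi\,{\rm Re}\int_0^\infty d\theta\,\mathrm e^{-\eta\theta}\,{\rm tr}\,[w^2(h_0-\mu)X],
\qquad X=\mathrm e^{-ih_0\theta}\mathrm e^{ih_1\theta}.
\end{equation}
The operator $X$ obeys $\partial_\theta X=-i(h_0X-Xh_1)$. For its symbol, the Moyal expansion gives
\begin{equation}
\partial_\theta X=l^2\{V,X\}+iDX,
\end{equation}
where the braces denote the Poisson bracket. The omitted terms are of order $l^6\partial^3V\partial^3X$ and $l^4\partial^2D\,\partial^2X$. At the relevant times $\theta\sim1/\nu$, they are smaller than the retained terms by $(l/\xi)^4$. The solution is $X=\exp[i\int_0^\theta D(\mathbf R(\theta'))\,d\theta']$, where $\mathbf R(\theta)$ runs along a level line of $V$.

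The trajectory does not depend on $D$, so the average over $D$ is Gaussian. With $C$ the correlator of $D$,
\begin{equation}
S_n=\frac1\pi\int_0^\infty d\theta\,\mathrm e^{-\eta\theta}\left\langle w^2\big(V(0)-\mu\big)\,\mathrm e^{-I/2}\right\rangle,
\qquad
I=\int_0^\theta\!\!\int_0^\theta d\theta_1d\theta_2\,C\big(\mathbf R(\theta_1)-\mathbf R(\theta_2)\big).
\label{drift}
\end{equation}
This has the form of Kubo's theory of motional narrowing~\cite{Kubo}. A moving electron averages out the mismatch $D$ between the layers, which helps it to tunnel. The field slows the drift and removes this help. For $\nu\ll\delta$, that is for $l^2/\xi^2\ll\sqrt{1-r}$, one has $I=\delta^2\theta^2$ and recovers Eq.~(\ref{smooth}).

Equation (\ref{drift}) can be bounded without knowing the geometry of the level lines. Suppose that $V_1-V_0$ has a non-negative correlator, as in our example. Then $C\ge0$, because $F_n^2(q)$ is the Fourier transform of the non-negative function $F_n^2(R/l^2)/2\pi l^2$. Moreover, $J_0(x)\ge1-x^2/4$ gives $C(R)\ge\delta^2(1-R^2/d^2)$, with $d=2/q_-$. Together these imply
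\begin{equation}
C(R)\ge\delta^2\max(0,1-R/d).
\end{equation}

Let $\ell$ be the length traveled in the time $\theta$. Let $\vartheta(x)$ be the time during which the arc length lies between $x$ and $x+d$. The distance between two points of the trajectory is at most the arc between them, so $I\ge(\delta^2/d)\int\vartheta^2dx$. The function $\vartheta$ has integral $\theta d$ and is supported in an interval of length $\ell+d$. The Schwarz inequality gives
\begin{equation}
\frac I2\ge\frac{\delta^2\theta^2}{2+q_-\ell}.
\end{equation}

The drift preserves area and conserves $V$. The joint distribution of $V$ and $\nabla V$ at the moving point is therefore independent of time. At a given point, $V$ and $\nabla V$ are independent. It follows that the root-mean-square value of $q_-\ell$, taken with the weight $w^2$, is at most $\nu\theta$. Using $\mathrm e^{-x}\le(2/\mathrm ex)^2$, we get
\begin{equation}
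\frac{\langle w^2\mathrm e^{-I/2}\rangle}{\langle w^2\rangle}\le\min(1,\zeta^2),
\qquad \zeta=\frac2{\mathrm e}\,\frac{2+\nu\theta}{\delta^2\theta^2}.
\end{equation}
Let $\theta_0$ be the positive root of $\zeta=1$. It satisfies $\theta_0\le2\nu/(\mathrm e\delta^2)+2/(\sqrt{\mathrm e}\,\delta)$. Since $\theta\zeta$ decreases with $\theta$, the time integral of $\min(1,\zeta^2)$ is at most $2\theta_0$. Also, $\langle w^2\rangle\le1/(\sqrt{2\pi}\,\Gamma_+)$. For $T\ll\omega_c$ only one level contributes, and we arrive at
\begin{equation}
\frac{\rho_{zz}^{\rm min}}{\rho_0}\ge
\left[1.85\,l^2q_+q_-+6.1\sqrt{\frac{1-r}{1+r}}\;\right]^{-1}.
\label{lin}
\end{equation}
This bound is uniform in $\delta/\nu$ and $\eta/\nu$.

In our example $q_\pm=1/\xi$. For $1\ll\xi^2/l^2\ll\xi_z/s$, the minima are thus at least about $0.5\,\rho_0\,\xi^2/l^2$, which is linear in $H$. At higher fields they level off at $2\rho_0\xi_z/\pi s$. This plateau is reached within the regime $R_c\gg\xi$ if $k_F\xi\gg\xi_z/s$. Once $R_c<\xi$, the widths $\Gamma$ and $\delta$ cease to grow, and the degeneracy factor in Eq.~(\ref{kubo}) makes the minima decrease again.

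\section{Concluding remarks}

The suggestion of Ref.~\cite{CM} is therefore correct in a definite form. Finite-range scattering does raise the minima of $\rho_{zz}$, but it does so through the vertex corrections, and a finite range within the layers is not sufficient. The potentials of adjacent layers must also be strongly correlated. The final height of the minima is then fixed by $\tau_z/\tau$, with no other parameter. A fully resolved spin splitting would double all the values of $\rho_{zz}^{\rm min}$ given above.

Equations (\ref{act}) and (\ref{exact}) are exact inequalities for the model, which is of order $t^2$ and neglects level mixing. Equations (\ref{smooth}) and (\ref{short}) are exact limits. Equation (\ref{drift}) is the leading term of a semiclassical expansion. We have bounded it, but have not determined the precise law of the crossover.

The model cannot give minima that rise on cooling at fixed $\eta$. By Eq.~(\ref{conv}), the temperature enters only through a convolution with $-f'$. Heating from $T_1$ to $T_2$ amounts to a further convolution with a probability density proportional to $[\cosh(\varepsilon/T_2)+\cos(\pi T_1/T_2)]^{-1}$, and this cannot raise a maximum of $\sigma_{zz}$. An insulating behavior of the minima would point to another mechanism, such as that of Ref.~\cite{Gri12}.

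In the compound of Refs.~\cite{Wos,Nam}, $s\approx17.5$~\AA, and $l$ decreases from 57 to 33~\AA\ between 20 and 60~T. Disorder with a range of several nanometers would place the crossover in this window. However, only 3 to 10 levels are then occupied, and the Fermi surface is elongated. We therefore do not claim a quantitative account of these data.

\end{document}
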